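\documentclass[a4paper,pre,onecolumn,amsmath,amssymb]{revtex4}

\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\newcommand{\order}[1]{{\mathcal O}(#1)}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\begin{document}
\title{Self-propelled wobbling kinks and the strength of the $1:1$ direct resonance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A uniform force of strength $h$, oscillating at the wobbling frequency of the
$\phi^4$ kink, has been regarded as the weakest of the kink's four resonant
drivers. The known amplitude equations give a response of order $h$ and blow
up above a critical strength. We show that, for the same damping
$\gamma\sim h^2$, this resonance sustains kinks whose wobbling amplitude and
velocity are both of order $h^{1/2}$. This exceeds the $h^{2/3}$ response to
driving at half the frequency and reverses the accepted ranking of the two
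direct resonances. We derive amplitude equations for the new regime, which
contain a radiation drag and have no unbounded solutions. Their resonance
curve, its threshold $h_*=0.2150\gamma^{1/2}$ and its stability criterion are
found explicitly. We prove that, for small $h$, every point of this curve
other than a fold corresponds to an exact travelling wobbler of the partial
differential equation on the whole line.
\end{abstract}

\maketitle

\section{Introduction}

The internal oscillation of the $\phi^4$ kink has the frequency
$\omega_0=\sqrt3$ and slowly loses energy to second-harmonic radiation
\cite{Segur,MM,BO}. A periodic force can replace this energy. The simplest
model is the damped, directly driven equation
\be
\tfrac12\phi_{tt}-\tfrac12\phi_{xx}+\gamma\phi_t-\phi+\phi^3=h\cos\Omega t .
\label{pde}
\ee
Since the force is even in space and the wobbling mode is odd, the energy
transfer is indirect.

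Quintero, S\'anchez and Mertens \cite{QSM} studied Eq.~\eqref{pde} using
collective coordinates and simulations. They found a strong resonance at
$\Omega\approx\omega_0/2$ and a weaker one at $\Omega\approx\omega_0$.
Oxtoby and Barashenkov \cite{OB} included the radiation by a multiscale
expansion and ranked four resonances by the wobbling amplitude $a$. They
obtained $a\sim h^{1/3}$ and $h^{1/2}$ for the $1:1$ and $2:1$ parametric
resonances, $a\sim h^{2/3}$ for the $1:2$ direct resonance, and $a\sim h$ for
the $1:1$ direct one. In the last case $\gamma\sim h^2$, and the kink drifts
with a velocity $v\sim h^2$.

The theory of this last case is incomplete. Its amplitude equations have no
stable fixed point for $h>h_{\rm c}=0.6523\gamma^{1/2}$, and their solutions
grow without bound. In simulations of Eq.~\eqref{pde} the growth saturated,
at values of $a$ and $v$ estimated to be of order $\gamma^{1/3}$. The
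scalings and equations of the saturated regime were left as an open problem
in \cite{OB} (see also the review \cite{Review}). We know of no later
solution. Recent studies of the driven $\phi^4$ equation concern collective
coordinates \cite{Gatlik,Rothos1}, or periodic solutions on a bounded domain
that carries no kink \cite{Rothos2}. The spontaneous drift of an ac-driven
kink on a ring \cite{GMU} is a different effect, caused by waves that return
to the kink. Propulsion by self-emitted waves has also been discussed for
pressure sources on a water surface \cite{Pulsating}.

Here we solve the problem of the saturated regime. The appropriate scaling is
$a\sim v\sim h^{1/2}\sim\gamma^{1/4}$. The velocity is then fixed at the
fifth order of the expansion, but it can be obtained from the third-order
field by the balance of momentum. This device is borrowed from the theory of
radiation pressure on kinks \cite{FLR}. We then prove that the resulting
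wobblers exist in the full equation. The proof combines spatial dynamics
\cite{Kirch,GS} with normal forms \cite{Shatah}. The time-dependent amplitude
equations are formal asymptotic equations, as are those of \cite{OB}, and our
statements about stability refer to them.

The paper is organised as follows. The amplitude equations are derived in
section \ref{sec:exp} and analysed in section \ref{sec:red}. Section
\ref{sec:exact} states and proves the existence theorem. Section
\ref{sec:qual} describes the mechanism, and section \ref{sec:concl} revises
the ranking of the resonances.

\section{$1:1$ direct resonance at large amplitude}
\label{sec:exp}

\subsection{Multiscale Expansion}

Let $\Omega=\omega_0(1+\rho)$ and
\be
h=\epsilon^2,\qquad \gamma=\Gamma\epsilon^4,\qquad \rho=\order{\epsilon^2},
\qquad a,v=\order{\epsilon},
\label{scal}
\ee
with $\Gamma>0$ fixed. For the moment $a$ and $v$ are constants. We pass to
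the rest frame of the kink:
\[
y=\frac{x-vt}{\sqrt{1-v^2}},\quad \theta=\frac{\Omega(t-vx)}{1-v^2},\quad
\omega=\frac{\Omega}{\sqrt{1-v^2}},\quad q=\omega v,\quad
\tilde\gamma=\frac{\gamma}{\sqrt{1-v^2}} .
\]
Then $\Omega t=\theta+qy$ and
$\omega^2=3+3(2\rho+v^2)+\order{\epsilon^4}$. Equation \eqref{pde} becomes
\be
{\cal E}[\phi]\equiv\omega^2\phi_{\theta\theta}-\phi_{yy}
+2\tilde\gamma(\omega\phi_\theta-v\phi_y)-2\phi+2\phi^3-2h\cos(\theta+qy)=0 .
\label{rest}
\ee
We look for solutions that are $2\pi$-periodic in $\theta$. The equation has
the symmetry
\be
\phi(\theta,y)\to-\phi(\theta+\pi,-y),\qquad v\to-v .
\label{sym}
\ee

Write $T=\tanh y$, $S=\sech y$, $\psi=ST$, $\chi=1-2S^2$ and
${\cal L}=-\partial_y^2+4-6S^2$. Then ${\cal L}S^2=0$, ${\cal L}\psi=3\psi$
and $({\cal L}-3)\chi=1$. The first two orders of the expansion are
$\phi=T+U_1+U_2+\dots$, with
\be
U_1=a\psi e^{i\theta}+c.c.,\qquad
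U_2=|a|^2f_0+\left(h\chi e^{i\theta}+a^2f_1e^{2i\theta}+c.c.\right).
\label{U}
\ee
Here $f_0=2S^2T-3yS^2$ solves ${\cal L}f_0=-12T\psi^2$. The function $f_1$ is
the outgoing solution of $({\cal L}-12)f_1=-6T\psi^2$, that is, the solution
proportional to $e^{-ik_0|y|}$ at both infinities, where $k_0=\sqrt8$.

At the order $\epsilon^3$ the forcing has the harmonics
\begin{align}
F^{(1)}&=3(2\rho+v^2)a\psi+i\omega_0hvy
-|a|^2a\left[12T\psi(f_0+f_1)+6\psi^3\right], \label{F1}\\
F^{(2)}&=-12ha\,T\psi\chi . \label{F2}
\end{align}
Its zeroth harmonic, $-12h(a+a^*)T\psi\chi$, is orthogonal to $S^2$, and the
third will not be needed. Since $\int\psi^2dy=\frac23$ and
$\int y\psi\,dy=\pi$, we have $\int\psi F^{(1)}dy=2G$, where
\be
G=(2\rho+v^2-\zeta|a|^2)a+i\kappa hv,\qquad \kappa=\frac{\sqrt3\,\pi}{2}.
\label{G}
\ee
The constant $\zeta=\int[6T\psi^2(f_0+f_1)+3\psi^4]dy=\zeta_R+i\zeta_I$ is the
one evaluated in \cite{BO,Review}:
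\be
\zeta_R=-0.8509,\qquad
\zeta_I=\frac{3\pi^2k_0}{\sinh^2(\sqrt2\,\pi)}=0.04636 .
\label{zeta}
\ee

We also need the emitted waves. The equation $({\cal L}-4-k^2)E=0$ has the
solutions $E_k(\pm y)$, where \cite{Segur}
\[
E_k(y)=\tfrac13e^{iky}(1+k^2-3T^2+3ikT).
\]
The outgoing Green's function is
\be
\frac{9E_k(-y_>)E_k(y_<)}{2ik(1+k^2)(4+k^2)} .
\label{green}
\ee
Through the order $\epsilon^3$, the second harmonic of $\phi$ therefore tends
to $B_\pm e^{-ik_0|y|}$ as $y\to\pm\infty$, with
\[
B_\pm=\frac{2-ik_0}{24ik_0}\int E_{k_0}(\pm y)
\left(-6a^2T\psi^2-12haT\psi\chi\right)dy .
\]
The integrals $J_n=\int e^{ik_0y}S^ndy$ satisfy
\[
J_{n+2}=\frac{n^2+8}{n(n+1)}J_n,\quad
\int e^{ik_0y}S^nT\,dy=\frac{ik_0}{n}J_n,\quad
J_2=\frac{\pi k_0}{\sinh(\sqrt2\,\pi)},\quad k_0J_1=\tau J_2,
\]
where $\tau=\tanh(\sqrt2\,\pi)$. Hence
\begin{align*}
\int E_{k_0}T\psi^2dy&=ik_0\left[(J_2-\tfrac14J_4-\tfrac16J_6)
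+(J_2-2J_4+J_6)\right]=-\tfrac12ik_0J_2,\\
\int E_{k_0}T\psi\chi\,dy&=(2J_1-5J_3+J_5+2J_7)
-8(J_1-J_3+\tfrac25J_5)=\tfrac{15}2J_1 .
\end{align*}
This gives $B_\pm=\frac18(2-ik_0)J_2\,a\,(\pm a+\frac{15}4i\tau h)$,
consistent with the second-harmonic profiles of \cite{OB}. By \eqref{zeta},
\be
2k_0|B_\pm|^2=\zeta_I|a|^2\left(|a|^2\pm\tfrac{15}2\tau h\im a\right)
+\order{\epsilon^6}.
\label{B}
\ee

\subsection{Momentum Balance}
\label{sec:mom}

Consider the window $|y|\le L$, where $L=10\ln(1/\epsilon)$, and let
$\langle\cdot\rangle$ denote the average over $\theta$. The operator
$\partial_y-v\omega\partial_\theta$ is proportional to $\partial_x$ and
annihilates the driver. For any $\phi$ periodic in $\theta$, integration by
parts gives
\be
{\cal F}\equiv\int_{-L}^L\langle{\cal E}[\phi]\,
(\phi_y-v\omega\phi_\theta)\rangle dy
=\Pi(-L)-\Pi(L)+2\tilde\gamma\int_{-L}^L
\langle(\omega\phi_\theta-v\phi_y)(\phi_y-v\omega\phi_\theta)\rangle dy,
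\label{balance}
\ee
where
\[
\Pi(y)=\left\langle\tfrac12\omega^2\phi_\theta^2+\tfrac12\phi_y^2
-\tfrac12(1-\phi^2)^2-v\omega\phi_\theta\phi_y
+2h\phi\cos(\theta+qy)\right\rangle .
\]
The right-hand side of \eqref{balance} is the mean force on the field in the
window. As $\phi=T+\order{\epsilon}$ and $\langle\phi_\theta\rangle=0$, its
last term equals $-\frac83\gamma v+\order{\epsilon^6L}$.

At $y=\pm L$ the field and its first derivatives are given by
\be
\phi=\pm1+\left\{\left[he^{iqy}+\order{\epsilon^{7/2}}\right]e^{i\theta}
+\left[B_\pm e^{-ik_0|y|}+\order{\epsilon^{7/2}}\right]e^{2i\theta}
+c.c.\right\}+\order{\epsilon^3L^2},
\label{edge}
\ee
where the last term contains no first or second harmonic. These error bounds
are proved in section \ref{sec:solv}. Up to $\order{\epsilon^6}$, the flux
$\Pi$ is quadratic in $\phi\mp1$ and $h$, so the harmonics contribute
separately. The wave $he^{iqy}$ makes the same contribution $\Pi_1$ at both
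ends, and
\[
\Pi(\pm L)=\Pi_1+(2k_0^2\pm4\omega_0k_0v)|B_\pm|^2+\order{\epsilon^{11/2}} .
\]
Using \eqref{B}, we find
\be
{\cal F}=-\tfrac43H+\order{\epsilon^{11/2}},\qquad
H=2\gamma v+3\omega_0\zeta_I|a|^2\left(|a|^2v+\sigma h\im a\right),
\label{H}
\ee
where $\sigma=\frac52\sqrt6\,\tau=6.122$.

Now let $a$ and $v$ vary slowly. The term $-2i\omega_0\dot a\psi$ is added to
$F^{(1)}$, whose projection on $\psi$ must vanish. The force ${\cal F}$
changes the momentum of the kink, whose mass is $\frac43$. Thus
$\dot a=-\frac i2\omega_0G$ and $\dot v=-H$, or
\begin{subequations}\label{amp}
\begin{align}
\dot a&=-i\omega_0\left(\rho+\tfrac12v^2\right)a
+\tfrac i2\omega_0\zeta|a|^2a+\tfrac{3\pi}4hv, \label{ampa}\\
\dot v&=-2\gamma v-3\omega_0\zeta_I|a|^4v
-3\omega_0\zeta_I\sigma h|a|^2\im a . \label{ampv}
\end{align}
\end{subequations}
During transients, $v$ in \eqref{amp} stands for the momentum divided by
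$\frac43$. Its difference from the velocity is of higher order and does not
affect the right-hand sides. The amplitude evolves on the time scale
$\epsilon^{-2}$, and $v$ on the scale $\epsilon^{-4}$. The terms $v^2a$ and
$|a|^4v$ are negligible under the scaling used for this resonance in
\cite{OB}, but here they are of leading order.

\section{Reduced dynamics in three dimensions}
\label{sec:red}

\subsection{Boundedness and Fixed Points}

Maximising $\sigma h|a|^3-|a|^4|v|$ over $|a|$, we obtain from \eqref{amp}
\[
\frac{d|v|}{dt}\le-2\gamma|v|
+\frac{81\omega_0\zeta_I}{256}\frac{(\sigma h)^4}{|v|^3},\qquad
\frac{d|a|}{dt}\le\frac{\omega_0}2\left(\kappa h|v|-\zeta_I|a|^3\right).
\]
The first inequality bounds $v$, and the second then bounds $a$. There is no
blow-up for any $h$ or $\rho$.

Every fixed point other than the origin has $a\ne0$ and $v\neq0$. These points
come in pairs $\pm(a,v)$, so we take $v>0$ and put $a=re^{-i\delta}$. The
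equation $G=0$ is equivalent to
\be
v=V(r,\delta)\equiv\frac{\zeta_Ir^3}{\kappa h\cos\delta},\qquad
2\rho=Q(r,\delta)\equiv r^2(\zeta_R+\zeta_I\tan\delta)-V^2,
\label{slow}
\ee
with $\cos\delta>0$. When \eqref{slow} holds,
\be
H=3\omega_0\zeta_Iv\left[r^4-C(h^2\sin2\delta-h_*^2)\right],
\label{Hslow}
\ee
where
\be
C=\frac{\sigma\kappa}{2\zeta_I}=179.7,\qquad
h_*=\left(\frac{16\gamma}{45\sqrt6\,\pi\tanh(\sqrt2\,\pi)}\right)^{1/2}
=0.2150\gamma^{1/2}.
\label{hstar}
\ee
Consequently there are no nontrivial fixed points for $h\le h_*$. For $h>h_*$
all of them lie on the resonance curve
\begin{subequations}\label{curve}
\begin{align}
r(\delta)&=\left[C(h^2\sin2\delta-h_*^2)\right]^{1/4},\qquad
v(\delta)=\frac{\zeta_Ir^3(\delta)}{\kappa h\cos\delta},\qquad
\rho(\delta)=\tfrac12r^2(\delta)P(\delta),\\
P(\delta)&=\zeta_R+\zeta_I\tan\delta
-\frac{\sigma\zeta_I}{2\kappa}\,\frac{\sin2\delta-(h_*/h)^2}{\cos^2\delta}.
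\label{P}
\end{align}
\end{subequations}
The parameter runs over the interval
\be
0<\delta<\pi/2,\qquad \sin2\delta>(h_*/h)^2 .
\label{range}
\ee
At fixed $h_*/h$ and $\delta$, both $r$ and $v$ are proportional to
$h^{1/2}$, and $\rho$ is proportional to $h$. The amplitude peaks at
$\delta=\pi/4$, where
\be
|a|_{\max}=3.661\,(h^2-h_*^2)^{1/4}.
\label{peak}
\ee

\subsection{Stability}

As $\epsilon\to0$, two eigenvalues of a fixed point approach those of
\eqref{ampa} with $v$ frozen. Their sum is $-2\omega_0\zeta_Ir^2$ and their
product is
\[
\tfrac34\left(|\partial_aG|^2-|\partial_{a^*}G|^2\right)=\tfrac34\zeta_Ir^4D,
\qquad D=\zeta_I(3+\tan^2\delta)-2\zeta_R\tan\delta>0 .
\]
Both therefore have negative real parts. The third eigenvalue is asymptotic to
$-dH/dv$, the derivative being taken along the curve \eqref{slow} at fixed
$\rho$. On the tangent vector $(dr,d\delta)=(Q_\delta,-Q_r)$ we have
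\begin{align*}
dv&=V_rQ_\delta-V_\delta Q_r=vrD,\\
dH&=12\omega_0\zeta_Ivr^3\left[Q_\delta+r'(\delta)Q_r\right]
=24\omega_0\zeta_Ivr^3\rho'(\delta).
\end{align*}
Thus
\be
-\frac{dH}{dv}=-\frac{24\omega_0\zeta_Ir^2}{D}\,\rho'(\delta).
\label{eig}
\ee
For small $\epsilon$, the fixed point is stable if $\rho'(\delta)>0$ and
unstable if $\rho'(\delta)<0$. The same calculation shows that the Jacobian of
$(G,H)$ with respect to $(a,v)$ is nonsingular exactly when
$\rho'(\delta)\ne0$.

The function $\rho^2(\delta)$ is rational and nonconstant in $\tan\delta$, so
there are only finitely many folds $\rho'=0$. Since $\rho(\delta)$ vanishes at
both ends of the interval \eqref{range}, its slope takes both signs. Stable
moving wobblers are therefore present for every $h>h_*$, in a range of
detunings of order $h$.

\subsection{Saturation of the Blow-up}
\label{sec:sat}

The detunings $\rho=\order{\gamma}$ of \cite{OB} correspond to $\rho=0$ on
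our scale. The function $P$ is a quadratic in $\tan\delta$, with a positive
leading coefficient and $P(0)<\zeta_R+\sigma\zeta_I/2\kappa<0$. It has one
root $\delta_0$ in $(0,\pi/2)$, and $P'(\delta_0)>0$. Define
$\delta_{\rm c}$ by $\tan\delta_{\rm c}=|\zeta_R|/\zeta_I$. By \eqref{P}, the
root satisfies \eqref{range} if and only if $\delta_0>\delta_{\rm c}$, that
is, $P(\delta_{\rm c})<0$. This is the condition $h>h_{\rm c}$, where
\be
h_{\rm c}=\frac{|\zeta|\,h_*}{\sqrt{2|\zeta_R|\zeta_I}}=0.6523\gamma^{1/2}.
\label{hc}
\ee
The value coincides with the blow-up threshold, which was obtained in
\cite{OB} by numerical evaluation of fourth-order solvability integrals. This
is an independent check on \eqref{H}.

For $\rho=0$ the equation $G=0$ gives one value of $a$ for each $v$, because
$r|v^2-\zeta r^2|$ increases with $r$. As $v\to0$ we have $v\propto r^3$ and
$\delta\to\delta_{\rm c}$, so \eqref{Hslow} gives
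$\dot v\approx2\gamma(h^2/h_{\rm c}^2-1)v$. This is the self-similar growth
found in \cite{OB}. It continues until $H$ reaches its only positive zero, at
$\delta=\delta_0$. That fixed point is stable because $\rho'(\delta_0)>0$.

In terms of $s=v^2/|a|^2=\zeta_R+\zeta_I\tan\delta_0$, the saturated state is
\be
\frac{h^2}{h_{\rm c}^2}=\frac{|1-s/\zeta|^2}{1+(1-\kappa/\sigma)s/|\zeta_R|},
\qquad |a|^4=\frac{\kappa^2h^2s}{|s-\zeta|^2},\qquad v^2=s|a|^2 .
\label{sat}
\ee
At fixed $h/h_{\rm c}>1$, both $|a|$ and $v$ are proportional to
$\gamma^{1/4}$, rather than to $\gamma^{1/3}$. (At the value
$\gamma=10^{-3}$ reported in \cite{OB}, these two powers differ by less than a
factor of two.) For large $h/h_{\rm c}$, Eq.~\eqref{sat} gives
$|a|\to1.605\gamma^{1/4}$ and $v\approx\kappa h/|a|$.

\section{The self-propelled wobbler and its radiation}
\label{sec:exact}

We now show that the fixed points represent exact solutions.

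\medskip\noindent
{\bf Theorem.} {\it Fix $\Gamma=\gamma/h^2>0$ such that $h>h_*$, and fix
$\delta$ in the interval \eqref{range} with $\rho'(\delta)\ne0$. Let
$\rho=\rho(\delta)+\order{h^{5/4}}$. For all sufficiently small $h$,
Eq.~\eqref{pde} has a classical solution, defined for all $x$ and $t$, such
that
\[
\phi(x+2\pi v/\Omega,\;t+2\pi/\Omega)=\phi(x,t)
\]
and, uniformly in $x$ and $t$,
\[
\phi=\tanh y+\left(a\sech y\tanh y\,e^{i\theta}+c.c.\right)+\order{h}.
\]
Its amplitude and velocity are given by \eqref{curve}:
\[
a=r(\delta)e^{-i\delta}+\order{h^{3/4}},\qquad v=v(\delta)+\order{h^{3/4}} .
\]
As $y\to\pm\infty$, the solution converges exponentially to the spatially
uniform forced oscillations about $\pm1$.}
\medskip

The symmetry \eqref{sym} gives a second solution moving in the opposite
direction. By section \ref{sec:sat}, the theorem applies for every fixed
ratio $h/h_{\rm c}>1$ with $\rho=\order{\gamma}$, and yields the state
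\eqref{sat}.

The main difficulty lies in the radiation tails. They have amplitude
$\epsilon^2$ and length $\epsilon^{-4}$, so neither their quadratic nor their
cubic self-interaction is small compared with the damping. We construct the
tails first, then the core, and finally impose the solvability conditions. All
estimates are uniform for $a/\epsilon$ and $v/\epsilon$ in a bounded set. A
subscript $n$ denotes the coefficient of $e^{in\theta}$, and $[n]=1+|n|$.

\subsection{Radiation Tails}

By \eqref{sym} it suffices to consider $y\ge L$. The numbers $4-n^2\Omega^2$
are bounded away from zero. The implicit function theorem therefore gives a
spatially uniform periodic solution
\[
b=1+b_0zz^*+\left(b_1ze^{i\theta}+b_2z^2e^{2i\theta}+c.c.\right)+\order{h^3},
\qquad z=he^{iqy}.
\]
The constants $b_0,b_1,b_2$ are bounded, they are real when $\gamma=0$, and
$b_1=1+\order{\epsilon^2}$. The difference $w=\phi-b$ satisfies
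\[
-w_n''-2\tilde\gamma vw_n'+(4-n^2\omega^2+2i\tilde\gamma\omega n)w_n=N_n,
\qquad N=-6(b^2-1)w-6bw^2-2w^3 .
\]
The spatial exponents are
\[
\lambda_n^\pm=-\tilde\gamma v\pm
\left(4-n^2\omega^2+2i\tilde\gamma\omega n+\tilde\gamma^2v^2\right)^{1/2},
\]
where the root has positive real part. For $n=0$ they are close to $\pm2$, and
for $|n|=1$ close to $\pm1$. We call these modes {\it evanescent}. The modes
with $|n|\ge2$ are {\it waves}. For them,
\be
\im\lambda_n^\pm=\pm k_n+\order{\gamma^2/|n|},\qquad
\tfrac12\gamma\le\pm\re\lambda_n^\pm\le2\gamma,\qquad
k_n={\rm sgn}(n)\sqrt{n^2\omega^2-4}.
\label{lam}
\ee
Putting $w_n=Z_n^-+Z_n^+$ and $w_n'=\lambda_n^-Z_n^-+\lambda_n^+Z_n^+$, we get
\be
\frac{dZ_n^\pm}{dy}=\lambda_n^\pm Z_n^\pm\mp
\frac{N_n}{\lambda_n^+-\lambda_n^-}.
\label{Z}
\ee
We label the components by $\alpha=(n,\pm)$ and use the norm
$\|Z\|=\sum[n]^2|Z_\alpha|$. The outgoing second harmonic is
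$Z_\circ\equiv Z_2^-$, with $Z_\circ^*=Z_{-2}^-$. The remaining components
form $Z_\perp$.

\medskip\noindent
{\bf Lemma.} {\it Fix $M>0$ and let $\epsilon$ be small. For any data with
$|Z_\circ(L)|\le M\epsilon^2$ and $\|Z_\perp^-(L)\|\le M\epsilon^{11/4}$,
Eq.~\eqref{Z} has an exponentially decaying solution of size
$\order{\epsilon^2}$ on $y\ge L$, with $Z^+(L)=g(Z^-(L))$. The map $g$ is
$\order{\epsilon^{7/2}}$, has the Lipschitz constant $\order{\epsilon^{3/4}}$
and is continuous in $v$.}

\medskip\noindent{\it Proof.}
Treat $z$ and $z^*$ as additional variables, with harmonic numbers $\pm1$ and
exponents $\pm iq$. Up to terms of degree four, the nonlinearity in \eqref{Z}
is a sum of monomials. Each contains a factor from $Z$, its harmonic numbers
add up to $n$, and its coefficient is $\order{1/[n]}$. Any such sum with
bounded coefficients is a bounded polynomial map in our norm.

A monomial with coefficient $c$ in the equation for $Z_\alpha$ is removed by
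subtracting from $Z_\alpha$ the same monomial with coefficient $c/d$. Here $d$
is the sum of the exponents of its factors minus $\lambda_\alpha$. We do this
only in the equations for waves.

{\it Step 1: quadratic terms.} If exactly one factor is evanescent, then
$|\re d|\ge\frac12$. If both are, then $|n|=2$ and $|\im d|$ is close to
$\sqrt8$. If the factors are a wave and $z$ or $z^*$, then $|\im d|\ge1$,
because neighbouring values of $|k_n|$ differ by at least $\omega$.

There remains the interaction of three waves. Write their harmonic numbers as
$n_1+n_2+n_3=0$ and their wavenumbers as $K_i=\pm k_{n_i}$, and let
$d_0=K_1+K_2+K_3$. Since $|n_1n_2|\omega^2\ge|K_1K_2|+4$,
\[
|d_0(2K_3-d_0)|=|K_3^2-(K_1+K_2)^2|=|4+2(n_1n_2\omega^2-K_1K_2)|\ge4 .
\]
By symmetry we may take $|n_3|$ to be the smallest of the three, so
$|d_0|\ge{\rm const}/\min|n_i|$. By \eqref{lam}, $|\im d|$ obeys a bound of
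the same form. In every case $c/d$ is bounded, and all quadratic terms are
removed. The new cubic terms have bounded coefficients.

{\it Step 2: cubic terms.} Call $z,z^*,Z_\circ,Z_\circ^*$ {\it large}.
Consider a monomial made of two large factors and a third factor from $Z$. If
the third is evanescent, then $|\re d|\ge\frac12$. Otherwise, at $\epsilon=0$,
it has the phase $n\theta-Ky$, with $K^2=3n^2-4$ and $|n|\ge2$. The two large
factors have the total phase $l\theta-j\sqrt8\,y$, where $\pm(l,j)$ is one of
\[
(0,0),\quad(2,0),\quad(1,1),\quad(3,1),\quad(4,2).
\]
The resonance $d=0$ requires $3(n+l)^2-(K+j\sqrt8)^2=4$, whence
\[
(6nl+3l^2-8j^2)^2=32j^2(3n^2-4).
\]
For odd $l$ the two sides have different parities. For $(2,0)$ we get $n=-1$,
which is not a wave. For $(4,2)$ we get $(n+2)^2=0$ and $K=-\sqrt8$, so the
third factor is $Z_\circ^*$. The only resonant monomials in the equation for
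$Z_\alpha$ are thus $|Z_\circ|^2Z_\alpha$ and $h^2Z_\alpha$.

For the other monomials, as $|n|\to\infty$ and $\epsilon\to0$, the divisor
$|d|$ either grows or tends to $|l\sqrt3\pm j\sqrt8|\ne0$. It is therefore
bounded below, uniformly in $n$ and small $\epsilon$, and we remove these
monomials too.

The resulting change of variables $Z\to Y$ differs from the identity by
$\order{\epsilon^4}$ when $\|Z\|=\order{\epsilon^2}$, and the difference has
the Lipschitz constant $\order{\epsilon^2}$. It leads to
\be
\frac{dY_\alpha}{dy}=\left(\lambda_\alpha+c_\alpha|Y_\circ|^2
+c_\alpha'h^2\right)Y_\alpha+R_\alpha(y,Y),\qquad R(y,0)=0,
\label{Y}
\ee
with $c_\alpha=c_\alpha'=0$ for the evanescent modes. Consider the set
\be
|Y_\circ|\le3M\epsilon^2,\qquad\|Y_\perp\|\le3M\epsilon^{11/4}.
\label{set}
\ee
The wave part of $R$ consists of cubic terms with at most one large factor,
and of terms of higher degree. On \eqref{set} it is $\order{\epsilon^{15/2}}$,
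with the Lipschitz constant $\order{\epsilon^{19/4}}$. For the evanescent
part, these bounds are $\order{\epsilon^4}$ and $\order{\epsilon^2}$.

{\it Step 3: the resonant coefficients.} Each contribution to $c_\alpha$ or
$c_\alpha'$ contains the factor $1/(\lambda_n^+-\lambda_n^-)$. Its divisor, if
any, involves a harmonic number of modulus at most 2 and is bounded below.
Hence $c_\alpha,c_\alpha'=\order{1/[n]}$.

At $\gamma=0$ the equations are invariant under $w_n(y)\to w_n^*(-y)$,
$z(y)\to z^*(-y)$. This reversal conjugates each wave amplitude and exchanges
the evanescent $+$ and $-$ modes. It preserves the set of removed monomials,
so it also leaves \eqref{Y} invariant. This forces $c_\alpha$ and $c_\alpha'$
to be imaginary at $\gamma=0$. Each of them is continuous in the parameters,
and they are uniformly small for large $|n|$. Their real parts therefore tend
to zero with $\epsilon$, uniformly in $\alpha$. Since
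$\gamma=\Gamma\epsilon^4$, the bracket in \eqref{Y} has real part at most
$-\gamma/4$ for the $-$ modes and at least $\gamma/4$ for the $+$ modes,
throughout \eqref{set}.

{\it Step 4: contraction.} Prescribe $Y^-(L)$ within the bounds of the Lemma,
with $2M$ in place of $M$. Given a continuous $\hat Y(y)$ with values in
\eqref{set}, replace $R(y,Y)$ by $R(y,\hat Y)$ in \eqref{Y}. Solve first the
scalar equation for $Y_\circ$. Its solution obeys
\be
|Y_\circ|\le2M\epsilon^2e^{-\gamma(y-L)/4}+\order{\epsilon^{7/2}}.
\label{Yo}
\ee
The other equations are then linear. Integrate the $-$ modes forward from $L$
and the $+$ modes backward from infinity. Integration costs a factor
$\order{1/\gamma}$ for waves and $\order{1}$ for evanescent modes, so $R$
contributes $\order{\epsilon^{7/2}}$. Hence $Y$ lies in \eqref{set}, and
$Y^+=\order{\epsilon^{7/2}}$.

By \eqref{Yo}, the integral of $|Y_\circ|^2$ from $y'$ to $y$ is at most
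$\order{1}+\order{\epsilon^7}(y-y')$. In Gronwall's inequality, the difference
$\Delta Y_\circ$ of two solutions is therefore propagated with a kernel
$\order{e^{-\gamma(y-y')/5}}$. In the other equations, $\Delta Y_\circ$
produces a source $\order{\epsilon^{19/4}}|\Delta Y_\circ|$. In supremum
norms we obtain
\begin{align*}
\|\Delta Y\|&\le\order{1}\|\Delta Y^-(L)\|
+\order{\epsilon^{3/4}}\|\Delta\hat Y\|,\\
\|\Delta Y^+\|&\le\order{\epsilon^{3/4}}
\left(\|\Delta Y^-(L)\|+\|\Delta\hat Y\|\right).
\end{align*}
So $\hat Y\mapsto Y$ is a contraction, and at its fixed point $Y^+(L)$ has the
stated size and Lipschitz constant.

Since $R(y,0)=0$, the iterates starting from zero remain bounded with the
weight $e^{\gamma(y-L)/8}$, which gives the decay. They converge uniformly,
and are continuous in $v$ by dominated convergence. Finally, the near-identity
map $Y^-(L)\mapsto Z^-(L)$ is inverted by contraction, and the return to $Z$
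preserves the bounds. \hfill$\square$

\subsection{The Core}

In the window $|y|\le L$ we solve the modified equation
\be
{\cal E}[\phi]=\mu_0S^2+\left(\mu_1\psi e^{i\theta}+c.c.\right),
\label{mod}
\ee
with unknown constants $\mu_0$ and $\mu_1$. At $y=L$ we require
$Z^+=g(Z^-)$, that is,
\be
w_n'-\lambda_n^-w_n=(\lambda_n^+-\lambda_n^-)\,g_n(Z^-).
\label{bc}
\ee
At $y=-L$ we impose the image of this condition under \eqref{sym}.

Let $\phi=T+u$ and $u=U_1+U_2+p$. Put $\Omega_n=n\omega_0$ for $|n|\le2$ and
$\Omega_n=n\omega$ otherwise. Put also $\nu_0=2$, $\nu_{\pm1}=1$,
$\nu_{\pm2}=\pm ik_0$, and $\nu_n=ik_n$ for $|n|\ge3$. The problem takes the
form
\be
({\cal L}-\Omega_n^2)p_n=F_n+m_n,\qquad
\pm p_n'+\nu_np_n=\beta_n^\pm\quad\mbox{at }y=\pm L .
\label{lin}
\ee
Here $m$ is the right-hand side of \eqref{mod}, and
\begin{multline}
F=2h[\cos(\theta+qy)-\cos\theta]
+(\omega^2-3)\sum_{|n|\le2}n^2u_ne^{in\theta}\\
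-6T(u^2-U_1^2)-2u^3-2\tilde\gamma(\omega\phi_\theta-v\phi_y),
\label{F}
\end{multline}
\be
\beta_n^+=(\lambda_n^+-\lambda_n^-)g_n+(\lambda_n^-+\nu_n)w_n
-(\partial_y+\nu_n)(w_n-p_n).
\label{beta}
\ee
The expression for $\beta_n^-$ is analogous.

First regard $F$ and $\beta^\pm$ as given. Continue $p_n$ outside the window
as $p_n(\pm L)e^{-\nu_n(|y|-L)}$. Then \eqref{lin} becomes an equation on the
line, with point sources $\beta_n^\pm$ at $y=\pm L$, and with $F_n$, $m_n$ and
the potential $6S^2$ cut off at $|y|=L$. Without the last two cut-offs it is
solved as follows. For $|n|\ge2$ we use the kernel \eqref{green}, which is
$\order{1/|n|}$ and has a bounded derivative. For $|n|\le1$ we choose $\mu_0$
and $\mu_1$ to make the total source orthogonal to $S^2$ and $\psi$,
respectively. We then apply the reduced resolvent of ${\cal L}$ at its simple
isolated eigenvalue $0$ or $3$. The two cut-offs are perturbations of norm
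$\order{e^{-L}}$, which we include by a Neumann series. The result satisfies
\be
\|p\|_L\equiv\sum_n\sup_{|y|\le L}\left([n]^2|p_n|+[n]|p_n'|\right)
\le{\rm const}\sum_n[n]\left(L\sup|F_n|+|\beta_n^+|+|\beta_n^-|\right).
\label{est}
\ee

Now let $\|p\|_L\le\epsilon^{11/4}$. In the norm $\sum[n]\sup|F_n|$, the
source \eqref{F} is $\order{\epsilon^3L}$, and its Lipschitz constant with
respect to $p$ is $\order{\epsilon}$. At $y=L$ we have, together with the
first derivative,
\[
w-p=\left[a^2f_1e^{2i\theta}+h(1-b_1e^{iqy})e^{i\theta}+c.c.\right]
+\order{\epsilon^4}.
\]
The first term is outgoing up to $\order{e^{-L}}$, and the second is
$\order{\epsilon^3L}$. The hypotheses of the Lemma therefore hold. Also,
$\lambda_n^-+\nu_n=\order{\epsilon^2}$ uniformly in $n$. By \eqref{beta}, the
boundary data are $\order{\epsilon^3L}$ in the harmonics $\pm1$ and
$\order{\epsilon^{7/2}}$ in all the others combined. Their Lipschitz constant
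is $\order{\epsilon^{3/4}}$.

By \eqref{est}, the problem defines a contraction of the ball
$\|p\|_L\le\epsilon^{11/4}$. Its fixed point is continuous in $(a,v)$, and
\be
\|p\|_L=\order{\epsilon^3L^2}.
\label{p}
\ee

\subsection{Solvability Conditions}
\label{sec:solv}

It remains to make $\mu_0$ and $\mu_1$ vanish. By \eqref{p}, the first and
second harmonics of \eqref{F} differ from \eqref{F1} and \eqref{F2} by
$\order{\epsilon^4L^2}$. In the projection on $\psi$ the boundary sources have
the weight $\order{e^{-L}}$, so
\be
\mu_1=-3G+\order{\epsilon^4L^2}.
\label{mu1}
\ee

Next we verify \eqref{edge}. Its second harmonic follows from the kernel
\eqref{green}, since $\beta_2^\pm=\order{\epsilon^{7/2}}$. For the first
harmonic put $\eta=u_1-he^{iqy}$. On $L/2\le y\le L$ we have
$u=\order{\epsilon^2}$ and $S=\order{\epsilon^5}$, so \eqref{mod} gives
$\eta''-\eta=\order{\epsilon^4}$. Equivalently,
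\[
(\eta-\eta')'=-(\eta-\eta')+\order{\epsilon^4},
\]
and hence $\eta-\eta'=\order{\epsilon^4}$ at $y=L$. Condition \eqref{bc} gives
$\eta+\eta'=\order{\epsilon^{7/2}}$ at the same point. Thus $\eta$ and $\eta'$
are both $\order{\epsilon^{7/2}}$ there, and likewise at $y=-L$. The other
harmonics are bounded by \eqref{p}. This proves \eqref{edge}, and the
calculation of section \ref{sec:mom} now proves \eqref{H} for the solution of
\eqref{mod}.

Regard
\[
\left(-\frac{\mu_1}{3\epsilon^3},\,-\frac{3{\cal F}}{4\epsilon^5}\right)
\]
as a function of $(a/\epsilon,v/\epsilon)$. It is continuous, and by
\eqref{mu1} and \eqref{H} it differs by $\order{\epsilon^{1/2}}$ from the map
$(G/\epsilon^3,H/\epsilon^5)$ evaluated at $\rho=\rho(\delta)$. The latter map
is independent of $\epsilon$. By \eqref{eig}, it has a nondegenerate zero at
the point \eqref{curve}. Brouwer's theorem gives a point within
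$\order{\epsilon^{1/2}}$ of this zero at which $\mu_1={\cal F}=0$.

At that point, \eqref{mod} and the definition of ${\cal F}$ give
\[
0=\mu_0\int_{-L}^LS^2\langle\phi_y\rangle dy=\mu_0\left[\tfrac43+o(1)\right],
\]
so $\mu_0=0$ as well. The core therefore solves \eqref{rest}. It joins the two
tails with continuous $\phi$ and $\phi_y$. Our norms control
$\phi_{\theta\theta}$ and $\phi_{\theta y}$, and the equation gives the
continuity of $\phi_{yy}$. Since $\epsilon=h^{1/2}$, the theorem follows.
\hfill$\square$

\section{Qualitative analysis}
\label{sec:qual}

A moving kink sees the uniform force as a long travelling wave. The odd part
of this wave, of size $hv$, drives the wobbling mode; this coupling was
identified in \cite{OB}. Balancing it against the radiation losses gives
$|a|^3\sim hv$.

The wobbling emits an odd wave of amplitude $|a|^2$. Together with the uniform
oscillation it also emits an even wave of amplitude $h|a|$. At the fixed
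points the two interfere constructively behind the kink and destructively
ahead of it. The recoil is of order $h|a|^3\sim h^2v$, so it acts as a
negative friction. It can exceed the true friction $2\gamma v$ once $h>h_*$.
Both forces are linear in $v$, which is why they produce unlimited growth when
nothing else is retained.

Two effects stop the growth. Time dilation lowers the wobbling frequency seen
in the laboratory, which changes the phase $\delta$ and hence the recoil. In
addition, the driver supplies energy but no mean momentum, whereas the
radiation of a moving source carries momentum away. The loss equals $v$ times
the radiated power $4\omega_0\zeta_I|a|^4$. This is the analogue of the
Poynting--Robertson drag \cite{Robertson}, and it is the second term in
\eqref{ampv}. The drag matches the recoil when $|a|^4\sim h^2$, which accounts
for the exponent $\frac12$.

\section{Concluding remarks}
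\label{sec:concl}

We have found the regime into which the $1:1$ directly driven wobbler settles
when the equations of \cite{OB} blow up. It is governed by the system
\eqref{amp}, with the stationary states \eqref{curve}. Away from the folds,
these states have been proved to exist in the full equation. With a suitable
negative detuning they persist down to $h_*$, about one third of $h_{\rm c}$.

The result changes the ranking of the resonances. In the amplitude equation of
\cite{OB} for the $1:2$ direct resonance, the radiation losses alone restrict
the stationary amplitude by $\frac12\zeta_I|a|^3\le\frac{60}{169}\pi h^2$.
Thus $|a|\le3.64h^{2/3}$ in that equation, whatever the damping and detuning.
Every wobbler of our theorem exceeds this bound by a factor of order
$h^{-1/6}$. For $\gamma\sim h^2$, $h>h_*$ and $h\to0$, the hierarchy is as
follows, with the other three rows taken from \cite{OB}.
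\begin{center}
\begin{tabular}{lcc}
\hline
Resonance & \quad Amplitude\quad & \quad Range of detuning\quad\\
\hline
$1:1$ parametric & $h^{1/3}$ & $h^{2/3}$\\
$2:1$ parametric & $h^{1/2}$ & $h$\\
$1:1$ direct & \quad $h^{1/2}$ (previously $h$)\quad &
\quad $h$ (previously $h^2$)\quad\\
$1:2$ direct & $h^{2/3}$ & $h^{4/3}$\\
\hline
\end{tabular}
\end{center}
The $1:1$ direct resonance is the stronger and the wider of the two direct
resonances. The velocity that it sustains is of order $h^{1/2}$ rather than
$h^2$.

Two questions remain open. We have established stability within the system
\eqref{amp}, but not for the partial differential equation, where
perturbations of the long tails must also be controlled. Our results are also
asymptotic in $h$, and their accuracy at finite driving strengths has not been
tested by simulation.

\end{document}
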